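\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rmq}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dB}{\dot{\mathbb{B}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
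\newcommand{\andf}{\quad\text{and}\quad}
\newcommand{\with}{\quad\text{with}\quad}

\title[Partially dissipative hyperbolic systems]{Partially dissipative hyperbolic systems in the critical regularity setting: dispersion and the sharp low frequency exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study symmetrizable partially dissipative hyperbolic systems in $\R^d$, $d\geq2$, under the Shizuta--Kawashima condition. Crin-Barat and Danchin proved global existence for data that are small in $\dB^{d/2-1}_{2,1}$ at low frequencies and in $\dB^{d/2+1}_{2,1}$ at high frequencies. For the same class of systems, we show that the exponent $d/2-1$ is needed only for the modes that the linearized equilibrium system transports rigidly. Generic systems with at least two undamped components have no such mode. For the other modes, any exponent below $s_*=d/2-1+\sigma_*/2$ suffices, where $\sigma_*\in\,]0,1]$ is read off from the characteristic variety. The multiplicities of the characteristics are arbitrary.

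The exponent $s_*$ is sharp. For every system having a non-transported mode, our global estimate fails above $s_*$. In dimension two, and for isotropic characteristics in any dimension, we also construct systems with the prescribed dispersive characteristics for which data that are arbitrarily small above $s_*$ blow up in finite time.
\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the Cauchy problem for quasilinear systems
\begin{equation}\label{sys}
A^0(Z)\p_tZ+\sum_{j=1}^dA^j(Z)\p_jZ=H(Z),\qquad Z|_{t=0}=Z_0,
\end{equation}
where $(t,x)\in\R_+\times\R^d$, $d\geq2$, and $Z\in\R^n$ is the deviation from a constant equilibrium. The matrices are symmetric, and the source damps only the second block of $Z=(Z_1,Z_2)$. Gases with friction or relaxation and viscoelastic media are described by such systems. We ask in which norms $Z_0$ has to be small for a classical solution to exist for all time.

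\smallbreak
The damping of $Z_2$ is passed on to $Z_1$ under the condition (SK) of Shizuta and Kawashima \cite{SK}. For balance laws with a dissipative entropy, it leads to global solutions for small data in Sobolev spaces, as shown by Hanouzet and Natalini \cite{HN} and by Yong \cite{Yong}. Their large time behavior was described by Bianchini, Hanouzet and Natalini \cite{BHN}. Beauchard and Zuazua \cite{BZ} related (SK) to the Kalman rank condition and built explicit Lyapunov functionals. Xu and Kawashima \cite{XK} lowered the regularity to $\mathbb B^{d/2+1}_{2,1}$, and Sroczinski \cite{Sro} recently treated balance laws without entropy.

\smallbreak
Our starting point is the main theorem of Crin-Barat and Danchin \cite[Th.~2.1]{CBD2}, which needs neither an entropy nor a conservative form. It gives a global solution as soon as
\begin{equation}\label{old}
\|Z_0\|^\ell_{\dB^{d/2-1}_{2,1}}+\|Z_0\|^h_{\dB^{d/2+1}_{2,1}}\ll1,
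\end{equation}
where $\ell$ and $h$ refer to low and high frequencies. The exponent $d/2+1$ provides a Lipschitz bound. The exponent $d/2-1$ is the critical one for $\p_tz+z\cdot\nabla z=\Delta z$, which is the model for the low frequencies of $Z_1$. Raising it weakens the hypothesis.

This was achieved in \cite[Th.~2.3]{CBD2}, and in an $L^p$ setting in \cite{CBD3}, under structure conditions that suppress the convection of $Z_1$ by itself. For balance laws with an entropy, Shou, Xu and Zhang \cite{SXZ} took the low frequencies of $Z_1$ in $\dB^{d/p-1}_{p,1}$ and those of $Z_2$ in $\dB^{d/p}_{p,1}$. For $Z_1$, this is still the scaling of \eqref{old}. The same exponent $d/2-1$ appears in the theory of partially diffusive systems \cite{AD,Ad}.

\medbreak
We shall see that, for most systems, the parabolic scaling is not the right one. At leading order, the low frequencies of $Z_1$ solve a hyperbolic system, the linearized \emph{equilibrium system}. Some of its modes are transported at constant velocity, and the others disperse. To the latter we attach a number $\sigma_*\in\,]0,1]$. For every system covered by \cite[Th.~2.1]{CBD2}, we prove that the dispersive modes need only be small in $\dB^s_{2,1}$ for some
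$$s<s_*:=\frac d2-1+\frac{\sigma_*}2,$$
and that $s_*$ is optimal for the resulting estimate. For sound waves, $s_*=1/4$ if $d=2$ and $s_*=(d-1)/2$ if $d\geq3$. In dimension two we compute $s_*$ for all systems and show that it is the threshold between global existence and possible blow-up.

\smallbreak
The closest earlier result known to us is due to Fang, Zhang and Zi \cite{FZZ} and concerns the isentropic compressible Navier--Stokes equations. Building on the use of Strichartz estimates in the low Mach number limit \cite{DG,Dan}, they allowed the acoustic low frequencies to be small in $\dB^{d/2-1+\delta}_{2,1}$, with $\delta<1/8$ if $d=2$, $\delta\leq1/4$ if $d=3$ and $\delta\leq(d-1)/(2d)$ if $d\geq4$. We borrow from them the idea of trading dispersion for a larger low frequency exponent. Here the characteristics may cross, the spectral projectors need not be smooth, and the nonlinearity has no special structure. For sound waves we reach $\delta<1/4$ if $d=2$ and $\delta<1/2$ if $d\geq3$. The distinction between flat and curved sheets of a characteristic variety is classical, see Rauch \cite[Chap.~3]{Rauch}. Our counterexamples combine Knapp-type wave packets, whose role for quasilinear waves goes back to Lindblad \cite{Lin}, with the parametric amplification of nonlinear optics.

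\medbreak
Section \ref{s:hyp} contains the hypotheses, the definition of $\sigma_*$ and an outline of the method. The results are stated in Section \ref{s:main}. Global existence is proved in Section \ref{s:proof}. Section \ref{s:sharp} is devoted to optimality and to an example from gas dynamics. Auxiliary results are gathered in the Appendix.

\section{Hypotheses and method}\label{s:hyp}

\subsection{Symmetry, dissipation and the Shizuta--Kawashima condition}\label{ss:hyp}

We work under the hypotheses of \cite[Th.~2.1]{CBD2}, the system being already multiplied by its symmetrizer. The coefficients of \eqref{sys} are smooth near $0\in\R^{n_1}\times\R^{n_2}$, and:
\begin{enumerate}
\item[(H1)] the matrices $A^j(Z)$ are symmetric, and $A^0(Z)$ is positive definite and block diagonal;
\item[(H2)] $H=(0,H_2)$ with $H_2(Z_1,0)=0$, and the symmetric part of $\LL:=-D_{Z_2}H_2(0)$ is positive definite;
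\item[(SK)] for $\xi\neq0$, no eigenvector of $A^0(0)^{-1}\sum_j\xi_jA^j(0)$ lies in $\R^{n_1}\times\{0\}$.
\end{enumerate}
After a block diagonal change of unknown, we may and do assume that $A^0(0)=I$. Set
$$\bar A(\xi):=\sum_{j=1}^d\xi_jA^j(0)=\begin{pmatrix}A(\xi)&A_{12}(\xi)\\A_{21}(\xi)&A_{22}(\xi)\end{pmatrix},\qquad L:=\begin{pmatrix}0&0\\0&\LL\end{pmatrix},\qquad E(\xi):=i\bar A(\xi)+L.$$
With $D=-i\nabla$, System \eqref{sys} becomes
\begin{equation}\label{eqZ}
\p_tZ+E(D)Z=F:=\sum_{j=1}^db^j(Z)\p_jZ+G,\qquad G:=(0,g(Z)Z_2),
\end{equation}
where $b^j:=A^j(0)-(A^0)^{-1}A^j$ and $g$ are smooth and vanish at $0$.

We use (SK) in two ways. First, by homogeneity and compactness,
\begin{equation}\label{hautus}
|\xi||v|\lesssim|(\tau+A(\xi))v|+|A_{21}(\xi)v|\quad\text{for all }\tau\in\R,\ \xi\in\R^d,\ v\in\C^{n_1}.
\end{equation}
Second, by \cite[Th.~1.1]{SK}, there is a real skew-symmetric matrix $K_0(\omega)$, smooth on $\Sph$, such that the symmetric part of $K_0(\omega)\bar A(\omega)+{\rm diag}(0,I)$ is positive definite. Put $K(\xi):=-i\e_0\min(|\xi|,|\xi|^{-1})K_0(\xi/|\xi|)$. This matrix is Hermitian. If $\e_0>0$ is small, Young's inequality gives some $\kappa>0$ such that
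\begin{equation}\label{lyap}
|K(\xi)|\leq\tfrac14\min(|\xi|,|\xi|^{-1})\andf{\rm Re}\,\bigl((I+K(\xi))E(\xi)z\,|\,z\bigr)\geq\kappa\min(1,|\xi|^2)|z|^2.
\end{equation}
In particular, $|e^{-tE(\xi)}|\leq2e^{-\frac\kappa2\min(1,|\xi|^2)t}$ for $t\geq0$.

\subsection{Transported modes and dispersive modes}

The linearized equilibrium system is $\p_tz+iA(D)z=0$. Let $\cC$ be the finite set of velocities $c\in\R^d$ such that $c\cdot\xi$ is an eigenvalue of $A(\xi)$ for all $\xi$. Then
$$\det(\tau I-A(\xi))=P(\tau,\xi)\prod_{c\in\cC}(\tau-c\cdot\xi)^{m_c},$$
where $P$ is a homogeneous polynomial, of degree $n'\leq n_1$, with no linear factor. We call its roots $\mu_1(\xi)\leq\dots\leq\mu_{n'}(\xi)$ the \emph{dispersive roots}. We denote by $\Pi(\xi)$ the orthogonal projector onto $\sum_{c\in\cC}\ker(A(\xi)-c\cdot\xi)$, and we call $\Pi(D)Z_1$ the \emph{transported part} of $Z_1$.

The matrix $\Pi(\xi)$ is real, even in $\xi$, and commutes with $A(\xi)$. For almost every $\xi$, the dispersive roots differ from the numbers $c\cdot\xi$, $c\in\cC$, and $\ker\Pi(\xi)$ is the sum of their eigenspaces.

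\begin{Def}
For $c\in\R^d$ and $\e>0$, let
$$\Sigma(c,\e):=\bigl\{\omega\in\Sph:\ |\mu_i(\omega)-c\cdot\omega|\leq\e\ \text{ for some }i\bigr\}.$$
We say that Condition $(D_\sigma)$ holds if $|\Sigma(c,\e)|\leq C\e^\sigma$ with $C$ independent of $c$ and $\e$. We set
$$\sigma_*:=\sup\{\sigma\in\,]0,1[\,:\ (D_\sigma)\text{ holds}\}\andf s_*:=\frac d2-1+\frac{\sigma_*}2.$$
\end{Def}

Condition $(D_\sigma)$ is not an additional assumption, as it always holds for some $\sigma>0$. This is trivial if $n'=0$, and is otherwise contained in the next proposition, proved in the Appendix.

\begin{Prop}\label{p:sigma}
Assume that $n'\geq1$.
\begin{enumerate}
\item Condition $(D_{1/n'})$ holds, and there is a velocity $c$ such that $|\Sigma(c,\e)|\gtrsim\e$ for small $\e$. Thus $1/n'\leq\sigma_*\leq1$, and $(D_\sigma)$ fails for all $\sigma>\sigma_*$.
\item Let $d=2$. Label the dispersive roots at $\omega=(\cos\theta,\sin\theta)$ as analytic functions $\mu(\theta)$, and let $m-2\geq0$ be the largest order of vanishing of the functions $\mu+\mu''$. Then $(D_{1/m})$ holds, $\sigma_*=1/m$, and there is a velocity $c$ such that $|\Sigma(c,\e)|\gtrsim\e^{1/m}$ for small $\e$.
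\item If the dispersive roots are \emph{isotropic}, that is, of the form $\gamma_i|\xi|$, then $\sigma_*=1/2$ for $d=2$ and $\sigma_*=1$ for $d\geq3$.
\end{enumerate}
\end{Prop}

By the Motzkin--Taussky theorem \cite{MT}, we have $n'=0$ if and only if the matrices $A(\xi)$ commute. At the other extreme, $\cC$ is empty for an open dense set of symbols $A$ whenever $n_1\geq2$. Indeed, if $A(e_1)$ is diagonal with distinct entries $a_k$, the eigenvalues of $A(e_1+te_2)$ have second derivatives $2\sum_{l\neq k}A(e_2)_{kl}^2/(a_k-a_l)$ at $t=0$, and generically none of them vanishes.

\subsection{The damped mode and the strategy}

We use a linear version of the damped mode of \cite{CBD2}, namely
$$W:=Z_2+i\LL^{-1}A_{21}(D)Z_1.$$
In terms of $W$, the first block of \eqref{eqZ} reads
\begin{equation}\label{eqZ1}
\p_tZ_1+iA(D)Z_1+B(D)Z_1=F_1-iA_{12}(D)W\with B(\xi):=A_{12}(\xi)\LL^{-1}A_{21}(\xi).
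\end{equation}

The energy estimates close at any regularity $s\in\,]d/2-1,(d-1)/2[$, provided that $Z_1$ is small in $L^2(\R_+;L^\infty)$. Bernstein's inequality gives this bound only for $s=d/2-1$. However, a mode of frequency $\lambda\ll1$ survives for a time $\lambda^{-2}$, and a dispersive mode gains a factor $\lambda^{\sigma/2}$ in $L^2(L^\infty)$ over that time. This settles the case $\cC=\emptyset$.

If $\cC\neq\emptyset$, the large dispersive modes feed the transported ones, through $F_1$ and through $B(D)$. Moreover, $\Pi(D)$ is only known to be bounded on $L^2$. We therefore estimate a majorant of the Fourier transform of the transported part, in the spirit of \cite{LJS}, and we use the time oscillations of its sources. The norm we choose for that majorant also records how it spreads over small cubes. This compensates for the lack of divergence form when two comparable frequencies produce a much lower one.

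\section{Main results}\label{s:main}

We use the homogeneous Littlewood--Paley decomposition $(\dot\Delta_q)_{q\in\mathbb Z}$ and the Besov spaces of \cite[Chap.~2]{BCD}. The block $z_q:=\dot\Delta_qz$ has spectrum in $\cA_q:=\{\frac342^q\leq|\xi|\leq\frac832^q\}$. We put $z^\ell:=\sum_{q\leq0}z_q$, $z^h:=\sum_{q>0}z_q$, and
$$\|z\|_{\dB^s_{2,r}}:=\bigl\|2^{qs}\|z_q\|_{L^2}\bigr\|_{\ell^r},\qquad\|z\|_{\wt L^\rho(\dB^s_{2,r})}:=\bigl\|2^{qs}\|z_q\|_{L^\rho(L^2)}\bigr\|_{\ell^r}.$$
A superscript $\ell$ or $h$ on a norm restricts $q$ to $q\leq0$ or to $q>0$. We abbreviate $\dB^s_{2,1}$ to $\dB^s$. A solution is \emph{classical} if, on each strip $[0,T]\times\R^d$, it is $C^1$, Lipschitz, and has range in a compact subset of the domain of the coefficients.

Data and solutions are measured by
\begin{align*}
\cZ_0^{s,r}&:=\|\Pi(D)Z_{1,0}\|^\ell_{\dB^{d/2-1}}+\|Z_{1,0}\|^\ell_{\dB^s_{2,r}}+\|Z_{2,0}\|^\ell_{\dB^{d/2}}+\|Z_0\|^h_{\dB^{d/2+1}},\\
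\cZ^{s,r}&:=\|Z_1\|^\ell_{\wt L^\infty(\dB^s_{2,r})\cap\wt L^1(\dB^{s+2}_{2,r})}+\|W\|^\ell_{(\wt L^\infty\cap L^1)(\dB^{d/2})}+\|Z\|^h_{(\wt L^\infty\cap L^1)(\dB^{d/2+1})},
\end{align*}
the time norms being taken on $\R_+$. Hypotheses (H1), (H2) and (SK) are in force throughout.

\begin{Thm}\label{t:main}
Let $d/2-1<s<s_*$. There exist $\alpha,C>0$ such that, for all $Z_0\in\dB^{d/2}\cap\dB^{d/2+1}$ with $\cZ^{s,1}_0\leq\alpha$, System \eqref{sys} has a unique global classical solution. It belongs to $C_b(\R_+;\dB^{d/2}\cap\dB^{d/2+1})$ and satisfies
$$\cZ^{s,1}+\|Z\|_{L^2(\R_+;L^\infty)}\leq C\cZ_0^{s,1}.$$
\end{Thm}

\begin{Rmq}
The left-hand side of \eqref{old} controls $\cZ_0^{s,1}$. Unless the matrices $A(\xi)$ commute, Theorem \ref{t:main} admits data for which $\|Z_{1,0}\|^\ell_{\dB^{d/2-1}_{2,\infty}}$ is arbitrarily large or infinite.
\end{Rmq}

In the generic case we can reach the endpoint, with any summation index.

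\begin{Thm}\label{t:end}
Assume that $\cC=\emptyset$. Let $\sigma\in\,]0,1[$ be such that $(D_\sigma)$ holds, let $s:=d/2-1+\sigma/2$ and $r\in[1,\infty]$. There exist $\alpha,C>0$ such that, for all $Z_0\in\dB^{d/2}\cap\dB^{d/2+1}$ with $\cZ_0^{s,r}\leq\alpha$, System \eqref{sys} has a unique global classical solution. It belongs to $C_b(\R_+;\dB^{d/2}\cap\dB^{d/2+1})$ and $\cZ^{s,r}\leq C\cZ_0^{s,r}$. If $r=1$, then in addition
$$\|Z\|_{L^2(\R_+;L^\infty)}+\|\nabla Z\|_{L^1(\R_+;L^\infty)}\leq C\cZ_0^{s,1}.$$
\end{Thm}

The next statement shows that the range of Theorem \ref{t:main} cannot be enlarged beyond $s_*$, whatever the nonlinearity.

\begin{Thm}\label{t:nec}
Assume that $n'\geq1$, and let $s=d/2-1+\sigma/2$ with $\sigma>0$. Suppose that there exist $\alpha,C>0$ such that every $Z_0\in H^\infty$ with $\Pi(D)Z_{1,0}=0$ and $\cZ_0^{s,1}\leq\alpha$ generates a global classical solution with $\|Z\|_{L^2(\R_+;L^\infty)}\leq C\cZ_0^{s,1}$. Then $(D_\sigma)$ holds. In particular, $s\leq s_*$.
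\end{Thm}

Finally, global existence itself may fail above $s_*$.

\begin{Thm}\label{t:blow}
Consider a system with $n'\geq1$, and let $\sigma>0$ and $c\in\R^d$ satisfy
\begin{equation}\label{attained}
\limsup_{\e\to0}\e^{-\sigma}|\Sigma(c,\e)|>0.
\end{equation}
There exists a system with polynomial coefficients, fulfilling {\rm(H1), (H2), (SK)} and having the same set of dispersive roots, with the following property. For every $s>d/2-1+\sigma/2$, there is a sequence of data in $H^\infty$ with $\cZ_0^{s,1}\to0$, the solutions of which blow up in finite time.

If $d=2$ and $\sigma=\sigma_*$, or if $d=3$ and $\sigma=1$, then the new system may be chosen with the same set $\cC$ as well.
\end{Thm}

\begin{Rmq}
By Proposition \ref{p:sigma}, one can take $\sigma=\sigma_*$ in \eqref{attained} if $d=2$ or if $\sigma_*=1$, hence for isotropic roots in all dimensions. For $d=2$ and $\cC=\emptyset$ the picture is complete: smallness of $Z_{1,0}^\ell$ in $\dB^{1/(2m)}_{2,\infty}$ is enough, while smallness in $\dB^s_{2,1}$ with $s>1/(2m)$ is in general not.
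\end{Rmq}

\begin{Rmq}
Some questions remain open. We do not treat the endpoint $s=s_*$ outside the setting of Theorem \ref{t:end}. If $d\geq3$ and \eqref{attained} fails for all $c$ at some $\sigma>\sigma_*$, then just above $s_*$ we only obtain the failure of the estimate, and not blow-up. In general the system of Theorem \ref{t:blow} contains a transported mode, and for $d\geq4$ we do not know whether this is necessary.
\end{Rmq}

\section{Proof of Theorems \ref{t:main} and \ref{t:end}}\label{s:proof}

The two theorems are proved together. We write $s=d/2-1+\delta$ and fix $\sigma\in\,]0,1[$ such that $(D_\sigma)$ holds. For Theorem \ref{t:main} we take $r=1$ and $\sigma>2\delta$. For Theorem \ref{t:end} we have $\sigma=2\delta$. In both cases, $0<s<(d-1)/2$.

\subsection{Establishing the a priori estimates}

Let $Z\in C([0,T];\mathbb B^{d/2+1}_{2,1})\cap C^1([0,T];\mathbb B^{d/2}_{2,1})$ be a solution such that
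\begin{equation}\label{small}
\sup_{t\in[0,T]}\|Z(t)\|_{\dB^{d/2}\cap\dB^{d/2+1}}\leq\eta,
\end{equation}
where $\eta$ is a small constant that depends only on the system. In this subsection, time norms are taken on $[0,T]$ and constants do not depend on $T$. Define
\begin{align*}
S'_q&:=\|Z_{2,q}(0)\|_{L^2}+\|F_{2,q}\|_{L^1(L^2)}&&\text{for }q\leq0,\\
S_q&:=\|Z_{1,q}(0)\|_{L^2}+\|F_{1,q}\|_{L^1(L^2)}+2^qS'_q&&\text{for }q\leq0,\\
X_q&:=\|Z_q\|_{L^\infty(L^2)}+\|Z_q\|_{L^1(L^2)}&&\text{for }q>0,
\end{align*}
and
$$\cS:=\bigl\|(2^{qs}S_q)_{q\leq0}\bigr\|_{\ell^r}+\sum_{q\leq0}2^{q\frac d2}S'_q+\sum_{q>0}2^{q(\frac d2+1)}X_q.$$

\subsubsection{Energy estimates at low frequencies}

\begin{Lem}\label{l:low}
For all $q\leq0$,
\begin{align*}
\|Z_{1,q}\|_{L^\infty(L^2)}+4^q\|Z_{1,q}\|_{L^1(L^2)}+2^q\|Z_{2,q}\|_{L^1(L^2)}&\lesssim S_q,\\
\|W_q\|_{L^\infty(L^2)}+\|W_q\|_{L^1(L^2)}&\lesssim S_q+S'_q.
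\end{align*}
\end{Lem}

\begin{proof}
Let $\zeta$ solve $\p_t\zeta+\LL\zeta=F_{2,q}$ with $\zeta(0)=Z_{2,q}(0)$, so that $\|\zeta\|_{L^1(L^2)}\lesssim S'_q$. The function $z:=Z_q-(0,\zeta)$ satisfies
$$\p_tz+E(D)z=(F_{1,q},0)-i\bar A(D)(0,\zeta),\qquad z(0)=(Z_{1,q}(0),0).$$
Duhamel's formula and \eqref{lyap} give $\|z\|_{L^\infty(L^2)}+4^q\|z\|_{L^1(L^2)}\lesssim S_q$. This bounds $Z_{1,q}=z_1$ and shows that $4^q\|Z_q\|_{L^1(L^2)}\lesssim S_q$. Since $\p_tz_2+\LL z_2=-i(\bar A(D)Z_q)_2$ and $z_2(0)=0$, we get $\|z_2\|_{L^1(L^2)}\lesssim2^{-q}S_q$, whence the bound on $Z_{2,q}$. Finally,
$$\p_tW_q+\LL W_q=F_{2,q}-iA_{22}(D)Z_{2,q}+i\LL^{-1}A_{21}(D)\bigl(F_{1,q}-i(\bar A(D)Z_q)_1\bigr),$$
and the right-hand side is $O(S_q+S'_q)$ in $L^1(L^2)$.
\end{proof}

It follows that $\cZ^{s,r}\lesssim\cS$ on $[0,T]$. We split the solution as
$$Z=Z'+Z'',\qquad Z':=\bigl(Z_1^\ell,-i\LL^{-1}A_{21}(D)Z_1^\ell\bigr),\qquad Z'':=(0,W^\ell)+Z^h.$$
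By Lemma \ref{l:low}, for all $\rho\in[1,\infty]$ and $\tau>s$,
\begin{equation}\label{split}
\|Z'\|_{L^\rho(\dB^{\tau+2/\rho})}+\|Z'_2\|_{L^\rho(\dB^{\tau-1+2/\rho})}+\|Z''\|_{L^\rho(\dB^{d/2}\cap\dB^{d/2+1})}\lesssim\cS.
\end{equation}

\subsubsection{Energy estimates at high frequencies}

This step follows \cite{CBD2}, except that no bound on $\nabla Z$ in $L^1(L^\infty)$ is available.

\begin{Lem}\label{l:high}
We have $\sum_{q>0}2^{q(\frac d2+1)}X_q\lesssim\|Z_0\|^h_{\dB^{d/2+1}}+\cS^2$.
\end{Lem}

\begin{proof}
Let $q>0$ and $\mathcal R_q:=\sum_j[\dot\Delta_q,b^j(Z)]\p_jZ$. From \eqref{eqZ},
$$A^0(Z)\p_tZ_q+\sum_jA^j(Z)\p_jZ_q+A^0(Z)LZ_q=A^0(Z)(G_q+\mathcal R_q).$$
Set $\mathcal L_q:=(A^0(Z)Z_q|Z_q)_{L^2}+(K(D)Z_q|Z_q)_{L^2}\simeq\|Z_q\|_{L^2}^2$. We differentiate the first term by means of the above equation, and the second one by means of $\p_tZ_q+E(D)Z_q=F_q$. By \eqref{small}, the functions $Z$, $\nabla Z$ and $\p_tZ$ are $O(\eta)$ in $L^\infty$. The symmetry of the matrices thus gives
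\begin{multline*}
\frac12\frac d{dt}\mathcal L_q+{\rm Re}\,\bigl((I+K(D))E(D)Z_q|Z_q\bigr)_{L^2}\\
\leq C\eta\|Z_q\|^2_{L^2}+C\bigl(\|G_q\|_{L^2}+\|\mathcal R_q\|_{L^2}+2^{-q}\|F_q\|_{L^2}\bigr)\|Z_q\|_{L^2}.
\end{multline*}
If $\eta$ is small, \eqref{lyap} yields
\begin{equation}\label{Xq}
X_q\lesssim\|Z_q(0)\|_{L^2}+\|G_q\|_{L^1(L^2)}+\|\mathcal R_q\|_{L^1(L^2)}+2^{-q}\|F_q\|_{L^1(L^2)}.
\end{equation}
By Proposition \ref{p:besov},
\begin{align*}
\sum_q2^{q(\frac d2+1)}\|\mathcal R_q\|_{L^2}&\lesssim\|Z\|^2_{\dB^{d/2+1}},\\
\|G\|_{\dB^{d/2+1}}&\lesssim\|Z\|_{\dB^{d/2}}\|Z_2\|_{\dB^{d/2+1}}+\|Z\|_{\dB^{d/2+1}}\|Z_2\|_{\dB^{d/2}},\\
\|b^j(Z)\p_jZ''\|_{\dB^{d/2}}&\lesssim\|Z\|_{\dB^{d/2}}\|Z''\|_{\dB^{d/2+1}},\\
\|b^j(Z)\p_jZ'\|_{\dB^{d/2+1}}&\lesssim\|Z\|_{\dB^{d/2}}\|Z'\|_{\dB^{d/2+2}}+\|Z\|_{\dB^{d/2+1}}\|Z'\|_{\dB^{d/2+1}}.
\end{align*}
The last three lines control $\|F\|^h_{\dB^{d/2}}$. According to \eqref{split} with $\tau=d/2$, each product is of type $L^\infty\times L^1$ or $L^2\times L^2$ in time, and its integral is $O(\cS^2)$.
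\end{proof}

\subsubsection{The nonlinear terms at low frequencies}

Define
$$\cQ:=Z'\otimes\nabla Z',\qquad\cG:=\|\cQ\|_{\wt L^1(\dB^s_{2,r})},\qquad\cY_\rho:=\sup_{m\leq0}\,2^{m(\frac2\rho-1)}\sum_{j\leq m}\|Z_{1,j}\|_{L^\rho(L^\infty)}.$$

\begin{Lem}\label{l:nl}
Assume that $\cS\leq1$. For all $\rho\geq2$, we have $\cG\lesssim\cY_\rho\cS$. Moreover, there is a constant linear map $\mathcal B$ such that
$$F_1=\mathcal B\cQ+F'\with\|F'\|_{L^1(\dB^{d/2-1})}+\|F_2\|^\ell_{L^1(\dB^{d/2})}\lesssim\cS^2+\cG.$$
\end{Lem}

\begin{proof}
Inserting $Z_1^\ell=\sum_{k\leq0}Z_{1,k}$ in the two factors expands $\cQ$ as a sum over pairs $(k,l)$. Let $j=\min(k,l)$ and $m=\max(k,l)$. The term $(k,l)$ contributes only to the blocks $q\leq m+2$. By Bernstein's inequality and Lemma \ref{l:low}, its norm in $L^1(L^2)$ is at most
$$C2^m\|Z_{1,j}\|_{L^\rho(L^\infty)}\|Z_{1,m}\|_{L^{\rho'}(L^2)}\lesssim2^{m(\frac2\rho-1)}\|Z_{1,j}\|_{L^\rho(L^\infty)}S_m.$$
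Hence $\|\cQ_q\|_{L^1(L^2)}\lesssim\cY_\rho\sum_{q-2\leq m\leq0}S_m$. As $s>0$, this gives $\cG\lesssim\cY_\rho\cS$. Since $\cQ$ has bounded spectrum, we also have $\|\cQ\|_{L^1(\dB^\tau)}\lesssim\cG$ for all $\tau>s$.

Let $a(Z)$ stand for various smooth functions of $Z$. Multiplication by $a(Z)$ is bounded on $\dB^{d/2-1}$, by Proposition \ref{p:besov}. Each term of $\sum_jb^j(Z)\p_jZ$ has the form $a(Z)Z\otimes\nabla Z$. Write $Z\otimes\nabla Z=\cQ+Z''\otimes\nabla Z+Z'\otimes\nabla Z''$, and apply Taylor's formula to the coefficient of $\cQ$. We obtain $a(0)\cQ$ plus terms of the types
$$a(Z)\,Z''\otimes\nabla Z,\qquad a(Z)\,Z'\otimes\nabla Z'',\qquad a(Z)\,Z''\otimes\cQ,\qquad a(Z)\,Z'\otimes\cQ.$$
By the law $\dB^{d/2}\times\dB^{d/2-1}\to\dB^{d/2-1}$ and \eqref{split}, the first three are $O(\cS^2)$ in $L^1(\dB^{d/2-1})$. Here $Z''$ is taken in $L^1(\dB^{d/2})$, while $Z$, $Z'$ are taken in $L^\infty(\dB^{d/2})$ and $\cQ$ in $L^\infty(\dB^{d/2-1})$. The last term is bounded in the same space by
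$$C\|Z'\|_{L^\infty(\dB^{(d-1)/2})}\|\cQ\|_{L^1(\dB^{(d-1)/2})}\lesssim\cS\cG.$$

This proves the claim on $F_1$, and it applies to the convective part of $F_2$ too. It remains to consider $g(Z)Z_2=g(Z)Z'_2+g(Z)Z''_2$. The first term has the form $a(Z)Z\otimes\nabla Z'$ and is treated as above. The second one is $O(\cS^2)$ in $L^1(\dB^{d/2})$.
\end{proof}

Lemmas \ref{l:high} and \ref{l:nl} show that, if $\cS\leq1$ and $\rho\geq2$,
\begin{equation}\label{energy}
\cS\lesssim\cZ_0^{s,r}+\cS^2+\cY_\rho\cS.
\end{equation}

\subsubsection{The dispersive modes}

Set $R:=\Pi(D)Z_1$ and $U:=Z_1-R$. An \emph{elementary wave} at frequency $2^k$, $k\leq0$, is a function
$$\cW(t)=\one_{\{t\geq t'\}}\,e^{-(t-t')(4^k+i\mu_i(D))}f,$$
where $t'\geq0$, $1\leq i\leq n'$, and $f\in L^2$ has spectrum in $\cA_k$. Its \emph{mass} is $\|f\|_{L^2}$.

\begin{Lem}\label{l:disp}
For $k\leq0$, the function $\one_{[0,T]}U_k$ is a superposition of elementary waves at frequency $2^k$, of total mass $O(S_k)$. Furthermore,
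\begin{equation}\label{strich}
\|U_k\|_{L^\rho(L^\infty)}\lesssim2^{k(\frac d2+\frac\sigma2-\frac2\rho)}S_k\quad\text{if }\ 1\leq\rho<2/\sigma.
\end{equation}
\end{Lem}

\begin{proof}
With $\Lambda:=4^k+iA(D)$, we have
$$\p_tU_k+\Lambda U_k=h:=(I-\Pi(D))\bigl(F_{1,k}-iA_{12}(D)Z_{2,k}\bigr)+4^kU_k,$$
and $\|h\|_{L^1(L^2)}\lesssim S_k$ by Lemma \ref{l:low}. For almost all $t\geq0$,
$$\one_{[0,T]}U_k(t)=e^{-t\Lambda}U_k(0)+\int_0^T\one_{\{t\geq t'\}}e^{-(t-t')\Lambda}h(t')\,dt'-\one_{\{t\geq T\}}e^{-(t-T)\Lambda}U_k(T).$$
Decomposing $\ker\Pi(\xi)$ into orthogonal eigenspaces of $A(\xi)$ gives the first assertion.

It is therefore enough to prove \eqref{strich} for one elementary wave, with $t'=0$. Let $\lambda=2^k$, and let $\psi\in C_c^\infty(]0,\infty[)$ be real and equal to $1$ on $[3/4,8/3]$. In polar coordinates, the kernel of $e^{-it\mu_i(D)}\psi^2(|D|/\lambda)$ is
$$\frac{\lambda^d}{(2\pi)^d}\int_{\Sph}\Psi\bigl(\lambda(x\cdot\omega-t\mu_i(\omega))\bigr)d\omega\with\Psi(\tau):=\int_0^\infty e^{i\tau y}\psi^2(y)y^{d-1}dy.$$
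As $|\Psi(\tau)|\lesssim(1+|\tau|)^{-2}$, Condition $(D_\sigma)$ bounds this kernel by
$$C\lambda^d\sum_{j\geq0}4^{-j}\Bigl|\Sigma\Bigl(\frac xt,\frac{2^j}{\lambda|t|}\Bigr)\Bigr|\lesssim\lambda^d(\lambda|t|)^{-\sigma}.$$
For $2\leq\rho<2/\sigma$, the $TT^*$ argument and Young's inequality in time now give
$$\bigl\|e^{-\lambda^2t/2}e^{-it\mu_i(D)}f\bigr\|^2_{L^\rho(\R_+;L^\infty)}\lesssim\bigl\|\lambda^d(\lambda|t|)^{-\sigma}e^{-\lambda^2|t|/2}\bigr\|_{L^{\rho/2}(\R)}\|f\|_{L^2}^2\lesssim\lambda^{d+\sigma-\frac4\rho}\|f\|^2_{L^2}.$$
The case $\rho<2$ follows from the case $\rho=2$ by H\"older's inequality, using the remaining factor $e^{-\lambda^2t/2}$.
\end{proof}

\subsubsection{The transported modes}

This step is needed for Theorem \ref{t:main} only, so $r=1$ and $2\delta<\sigma$. Fix $\theta\in\,]2\delta/\sigma,1[$, and then $s'$ and $\nu$ with
$$s':=\frac d2-1+\frac{\theta\sigma}2>s,\qquad1<\nu<\theta+(1-\theta)d.$$
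For a function $b\geq0$ of the variable $\xi$, we define
$$[b]_j:=\Bigl(\sum_{Q\in\mathcal D_j}\|b\|^2_{L^1(Q)}\Bigr)^{1/2}\andf N_q(b):=\Bigl(\sum_{j\leq q}2^{\nu(q-j)}[b]_j^2\Bigr)^{1/2},$$
where $\mathcal D_j$ is the grid of dyadic cubes of side $2^j$. These quantities are monotone and subadditive. The following properties are proved in the Appendix.

\begin{Lem}\label{l:N}
Let $b,b'\geq0$ be supported in $\cA_k$ and $\cA_l$, respectively, and let $m:=\max(k,l)$.
\begin{enumerate}
\item[(a)] We have $\|b\|_{L^1}\lesssim N_k(b)\lesssim2^{kd/2}\|b\|_{L^2}$.
\item[(b)] We have $N_q(\one_{\cA_q}\,b*b')\lesssim2^{\nu(q-m)}N_k(b)N_l(b')$, and the left-hand side vanishes if $q>m+2$.
\item[(c)] Let $k\leq0$ and $\phi(\xi)=\mu_i(\xi)-c\cdot\xi$. Put $b^\tau:=4^{-k}b\,\one_{\{|\phi-\tau|\leq4^k\}}$, so that $\int_\R b^\tau d\tau=2b$. Then
$$\Bigl(\int_\R N_k(b^\tau)^2d\tau\Bigr)^{1/2}\lesssim2^{ks'}\|b\|_{L^2}.$$
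\end{enumerate}
\end{Lem}

Our majorant and its norm are
$$\Theta_q(\xi):=\|\wh R_q(\cdot,\xi)\|_{L^2(0,T)}\andf\cN:=\sum_{q\leq0}N_q(\Theta_q).$$
Minkowski's inequality and (a) give $\|R_q\|_{L^2(L^\infty)}\lesssim\|\Theta_q\|_{L^1}\lesssim N_q(\Theta_q)$. Together with \eqref{strich}, this yields
\begin{equation}\label{Y2}
\cY_2\lesssim\cS+\cN.
\end{equation}

\begin{Prop}\label{p:transp}
If $\cS\leq1$, then $\cN\lesssim\cZ_0^{s,1}+\cS+(\cS+\cN)^2$.
\end{Prop}

\begin{proof}
\emph{First step: a resolvent estimate.} Let $0<|\xi|\leq8/3$, $\tau\in\R$, $v\in{\rm ran}\,\Pi(\xi)$ and $f:=(i\tau+iA+\Pi B)v$. Taking the real part of $(f|v)$ gives $|A_{21}v|^2\lesssim|f||v|$. Since $|(\tau+A)v|\leq|f|+C|\xi||A_{21}v|$, Inequality \eqref{hautus} implies
$$|\xi||v|\lesssim|f|+|f|^{1/2}|v|^{1/2}.$$
Hence $|\xi|^2|v|\lesssim|f|$, and then $|(\tau+A)v|\lesssim|f|$. The eigenvalues of $A(\xi)$ on ${\rm ran}\,\Pi(\xi)$ are the numbers $c\cdot\xi$, $c\in\cC$. Therefore
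\begin{equation}\label{resol}
\Bigl(\min_{c\in\cC}|\tau+c\cdot\xi|+|\xi|^2\Bigr)|v|\lesssim|f|.
\end{equation}
In particular, the accretive matrix $iA+\Pi B$ on ${\rm ran}\,\Pi$ has no imaginary eigenvalue, so its semigroup decays exponentially.

Let $q\leq0$. By \eqref{eqZ1}, the function $\wh R_q(\cdot,\xi)$ coincides on $[0,T]$ with the solution, vanishing for $t<0$, of $\p_tv+(iA+\Pi B)v=h_q$, where
\begin{equation}\label{hq}
h_q:=\wh R_q(0)\,\delta_{t=0}+\one_{[0,T]}\,\Pi\bigl(\wh F'_q-iA_{12}\wh W_q-B\wh U_q+\mathcal B\wh\cQ_q\bigr).
\end{equation}
For a finite measure $h$ on $\R$, let $\wt h$ be its Fourier transform in time, and set
$$|h|_q^2:=\int_\R\frac{|\wt h(\tau)|^2}{\tau^2+16^q}\,d\tau.$$
Note that $|h|_q\lesssim2^{-q}\int|h|$. For $h=h(t,\xi)$, define the seminorm
$$\|h\|_{q,c}:=N_q\bigl(\xi\mapsto\one_{\cA_q}(\xi)\,|e^{itc\cdot\xi}h(\cdot,\xi)|_q\bigr).$$
Plancherel's theorem in time and \eqref{resol} give
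$$N_q(\Theta_q)\lesssim\sum_{c\in\cC}\|h_q\|_{q,c}.$$
From now on, $c\in\cC$ is fixed, and we estimate the terms of \eqref{hq}.

We shall use the Poisson kernel $P_\e(\tau):=\e/(\pi(\tau^2+\e^2))$. The identity $P_\e*P_{\e'}=P_{\e+\e'}$ shows that
\begin{equation}\label{osc}
\bigl|\one_{\{t\geq t'\}}e^{-(t-t')(\e+i\Phi)}\bigr|_q\lesssim\frac{2^{-q}}{|\Phi|+\e}\quad\text{if }\ \Phi\in\R\ \text{ and }\ \e\gtrsim4^q.
\end{equation}
To an elementary wave we associate $b:=|\wh f|$, $\phi(\xi):=\mu_i(\xi)-c\cdot\xi$, and the functions $b^\tau$ of Lemma \ref{l:N}. By Lemma \ref{l:disp} and Minkowski's inequality, each factor $\one_{[0,T]}U_k$ may be replaced with one elementary wave of mass $S_k$.

\smallbreak
\emph{Second step: the linear terms and $F'$.} By (a), the first three terms of \eqref{hq} contribute at most
$$C2^{q(\frac d2-1)}\bigl(\|R_q(0)\|_{L^2}+\|F'_q\|_{L^1(L^2)}\bigr)+C2^{q\frac d2}\|W_q\|_{L^1(L^2)}.$$
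By Lemmas \ref{l:low} and \ref{l:nl} and by \eqref{Y2}, the sum over $q\leq0$ is $O(\cZ_0^{s,1}+\cS+\cS\cN)$.

For $B\wh U_q$, we use $|B(\xi)|\lesssim4^q$, \eqref{osc}, the Cauchy--Schwarz inequality and (c):
$$\|B\wh\cW\|_{q,c}\lesssim2^qN_q\Bigl(\frac b{|\phi|+4^q}\Bigr)\lesssim2^q\int_\R\frac{N_q(b^\tau)}{|\tau|+4^q}\,d\tau\lesssim2^{qs'}S_q.$$
The sum over $q\leq0$ is $O(\cS)$.

\smallbreak
\emph{Third step: the quadratic term.} We have
$$\wh\cQ(t,\xi)=\sum_{k,l\leq0}\int\Gamma(\eta,\xi-\eta)\bigl[\wh Z_{1,k}(t,\eta),\wh Z_{1,l}(t,\xi-\eta)\bigr]d\eta.$$
Here $\Gamma$ is bilinear, independent of time, and $|\Gamma|\lesssim2^m$ on the supports, with $m=\max(k,l)$. Put $\alpha_k:=N_k(\Theta_k)+2^{ks}S_k$. We claim that the term $(k,l)$, multiplied by $\one_{[0,T]}$, has seminorm
\begin{equation}\label{claim}
\|\cdot\|_{q,c}\lesssim2^{(\nu-1)(q-m)}\alpha_k\alpha_l.
\end{equation}
Only the indices $q\leq m+2$ matter, and $\nu>1$. Summing \eqref{claim} over $q$, $k$ and $l$ thus gives $O((\cS+\cN)^2)$, which completes the proof. To prove \eqref{claim}, we split both factors according to $Z_1=R+U$, and write $\zeta=\xi-\eta$.

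\emph{Two transported modes.} By the Cauchy--Schwarz inequality in time, $|\cdot|_q$ is at most $C2^{m-q}(\Theta_k*\Theta_l)(\xi)$. We conclude by (b).

\emph{Two elementary waves.} Let $(b,\phi)$ and $(b',\phi')$ be associated with them. For fixed $\eta$ and $\zeta$, their product times $e^{itc\cdot\xi}$ is the function in \eqref{osc}, with $\e=4^k+4^l$ and $\Phi=\phi(\eta)+\phi'(\zeta)$, multiplied by a constant of modulus at most $b(\eta)b'(\zeta)$. Hence $|\cdot|_q$ is bounded by a multiple of
$$2^{m-q}\int\frac{b(\eta)b'(\zeta)\,d\eta}{|\phi(\eta)+\phi'(\zeta)|+4^m}\lesssim2^{m-q}\iint\frac{(b^\tau*b'^{\,\tau'})(\xi)}{|\tau+\tau'|+4^m}\,d\tau\,d\tau'.$$
In the last integral, $|\tau|+|\tau'|\lesssim2^m$, and the kernel $(|\tau|+4^m)^{-1}$ has integral $O(1+|m|)$ over that range. By (b), Young's inequality and (c), the seminorm is at most
$$C2^{(\nu-1)(q-m)}(1+|m|)\,2^{ks'}S_k\,2^{ls'}S_l.$$
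The factor $1+|m|$ is absorbed by $2^{m(s'-s)}$.

\emph{One mode of each kind.} Say that the elementary wave has frequency $2^k$ and starts at time $t'$; no order between $k$ and $l$ is assumed. Put $u_\zeta(t):=\one_{[t',T]}(t)\,e^{itc\cdot\zeta}\wh R_l(t,\zeta)$. For fixed $\eta$ and $\zeta$, we have to estimate $b(\eta)$ times $u_\zeta(t)e^{-4^k|t-t'|}e^{-it\phi(\eta)}$. The Fourier transform of the latter function is bounded by $(P_{4^k}*|\wt u_\zeta|)(\tau+\phi(\eta))$. Jensen's inequality then gives
$$\bigl|u_\zeta(t)e^{-4^k|t-t'|}e^{-it\phi(\eta)}\bigr|_q\lesssim2^{-q}J(\phi(\eta),\zeta)\with J(\cdot,\zeta):=\bigl(P_{4^q+4^k}*|\wt u_\zeta|^2\bigr)^{1/2}.$$
As $P_\e(\tau+\tau')\leq3P_\e(\tau)$ for $|\tau'|\leq\e$, we have $J(\phi(\eta),\zeta)\leq2J(\tau,\zeta)$ whenever $|\tau-\phi(\eta)|\leq4^k$. Therefore $|\cdot|_q$ is at most
$$C2^{m-q}\int_\R\bigl(b^\tau*J(\tau,\cdot)\bigr)(\xi)\,d\tau.$$
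Plancherel's theorem gives $\|J(\cdot,\zeta)\|_{L^2(\R)}\lesssim\Theta_l(\zeta)$. By Minkowski's inequality on each cube, it follows that $\int N_l(J(\tau,\cdot))^2d\tau\lesssim N_l(\Theta_l)^2$. Now (b), the Cauchy--Schwarz inequality in $\tau$ and (c) yield \eqref{claim}.
\end{proof}

\subsubsection{Closure of the estimates}

For Theorem \ref{t:main}, put $\mathcal E:=\cS+\cN$ and combine \eqref{energy} for $\rho=2$ with \eqref{Y2} and Proposition \ref{p:transp}.

For Theorem \ref{t:end}, put $\mathcal E:=\cS$ and choose $\rho\in\,]2,2/\sigma[$. As $Z_1=U$, Inequality \eqref{strich} gives $\|Z_{1,j}\|_{L^\rho(L^\infty)}\lesssim2^{j(1-2/\rho)}\cS$. Hence $\cY_\rho\lesssim\cS$, and we use \eqref{energy}.

In both cases,
\begin{equation}\label{close}
\mathcal E\leq C\bigl(\cZ_0^{s,r}+\mathcal E^2\bigr)\quad\text{provided that }\mathcal E\leq1.
\end{equation}
Furthermore, $\mathcal E$ controls all the norms in the statements, as well as the left-hand side of \eqref{small}. For $\cZ^{s,r}$ and \eqref{small}, this is Lemma \ref{l:low} and \eqref{split}. For the norms in $L^2(L^\infty)$ and $L^1(L^\infty)$, we bound $Z''$ by \eqref{split}, and $Z'$ by \eqref{Y2} or by \eqref{strich} with $\rho=2$ and $\rho=1$.

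\subsection{Existence and uniqueness}

We use the local theory of \cite{XK}, as recalled in \cite[Prop.~3.4]{CBD2}. Data in $\mathbb B^{d/2+1}_{2,1}$ that are small in $L^\infty$ generate a solution in $C([0,T];\mathbb B^{d/2+1}_{2,1})\cap C^1([0,T];\mathbb B^{d/2}_{2,1})$, where $T>0$ depends only on the system and on a bound for their norm.

\subsubsection*{First step. Approximate solutions}
The data $Z_0^k:=\sum_{q\geq-k}\dot\Delta_qZ_0$, $k\geq1$, belong to $\mathbb B^{d/2+1}_{2,1}$ and converge uniformly to $Z_0$. Their norm $\cZ^{s,r}_0$ does not exceed that of $Z_0$. Let $Z^k$ be the corresponding maximal solution.

As long as \eqref{small} holds for $Z^k$, the quantity $\mathcal E$ is finite and continuous in $T$. At low frequencies, this is because $Z^k$ and $F$ are continuous with values in $L^2$, and $s>0$. At high frequencies, it follows from \eqref{Xq} and the bounds after it. Moreover, $\mathcal E\lesssim\cZ_0^{s,r}$ at $T=0$. If $\alpha$ is small, \eqref{close} and a continuity argument show that \eqref{small} and $\mathcal E\leq2C\cZ_0^{s,r}$ hold on the whole lifespan, up to a change of $C$.

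The basic energy estimate gives $\|Z^k(t)\|_{L^2}\leq Ce^{Ct}\|Z_0^k\|_{L^2}$. Thus $Z^k$ remains bounded in $\mathbb B^{d/2+1}_{2,1}$ on bounded time intervals, and is global.

\subsubsection*{Second step. Uniqueness and convergence}
Let $Z$ and $\check Z$ be classical solutions on $[0,T]$, and let $\chi(x):=\exp(-\sqrt{1+|x-x_0|^2})$. The difference $\delta Z:=Z-\check Z$ satisfies $A^0(Z)\p_t\delta Z+\sum_jA^j(Z)\p_j\delta Z=O(|\delta Z|)$. Multiplying by $\chi\,\delta Z$ and applying Gronwall's lemma gives
$$\int\chi|\delta Z(t)|^2dx\leq Ce^{Ct}\int\chi|\delta Z(0)|^2dx.$$
The constant depends on the Lipschitz bounds and on the ranges of the solutions, but not on $x_0$. This proves uniqueness.

As the functions $Z^k$ are uniformly Lipschitz, it also proves that they converge uniformly on each strip $[0,T]\times\R^d$. The limit $Z$ solves \eqref{sys} and tends to $0$ as $|x|\to\infty$. It inherits the bounds of $Z^k$ by Fatou's lemma.

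Finally, $\p_tZ^k$ is bounded in $L^\infty(\R_+;\dB^{d/2})$, so each block $Z_q$ is Lipschitz in time with values in $L^2$. Since $\sum_q(2^{qd/2}+2^{q(d/2+1)})\|Z_q\|_{L^\infty(\R_+;L^2)}$ is finite, $Z$ belongs to $C_b(\R_+;\dB^{d/2}\cap\dB^{d/2+1})$. In particular, it is classical. \qed

\section{Proof of Theorems \ref{t:nec} and \ref{t:blow} and application to a viscoelastic gas}\label{s:sharp}

Both proofs rely on linear waves that travel almost rigidly for a time of order $\lambda^{-2}$.

\begin{Lem}\label{l:quasi}
Let $|\xi|\simeq\lambda\leq1$, and let $v\in\R^{n_1}$ be a unit vector with $|(A(\xi)-c\cdot\xi)v|\lesssim\lambda^2$. Then $\mathbf v:=(v,-i\LL^{-1}A_{21}(\xi)v)$ satisfies $|(E(\xi)-ic\cdot\xi)\mathbf v|\lesssim\lambda^2$, and
$$\bigl|e^{-tE(\xi)}(v,0)-e^{-itc\cdot\xi}(v,0)\bigr|\lesssim\lambda+t\lambda^2\quad\text{for }t\geq0,$$
with constants independent of $c$.
\end{Lem}

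\begin{proof}
The hypothesis forces $|c\cdot\xi|\lesssim\lambda$, and $|\mathbf v_2|\lesssim\lambda$. The two blocks of $(E-ic\cdot\xi)\mathbf v$ are $i(A-c\cdot\xi)v+iA_{12}\mathbf v_2$ and $i(A_{22}-c\cdot\xi)\mathbf v_2$, which are $O(\lambda^2)$. The last assertion follows from Duhamel's formula, as $|e^{-tE}|\leq1$.
\end{proof}

For almost every $\omega\in\Sigma(c,\lambda)$, there is a real unit eigenvector $v(\omega)$ of $A(\omega)$ such that
\begin{equation}\label{eig}
\Pi(\omega)v(\omega)=0\andf|(A(\omega)-c\cdot\omega)v(\omega)|\leq\lambda.
\end{equation}
We choose $v$ measurable and extend it as a homogeneous function of degree $0$. By the pigeonhole principle, there are signed coordinate vectors $\mathbf e\in\R^{n_1}$, $e\in\R^d$ and a set $\Omega\subset\Sigma(c,\lambda)$ such that
\begin{equation}\label{Omega}
|\Omega|\gtrsim|\Sigma(c,\lambda)|,\qquad\mathbf e\cdot v\geq n_1^{-1/2}\ \text{ and }\ e\cdot\omega\geq d^{-1/2}\ \text{ on }\Omega.
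\end{equation}

\subsection{Proof of Theorem \ref{t:nec}}

Let $Z_0\in H^\infty$ satisfy $\Pi(D)Z_{1,0}=0$, and fix $T$ and a large integer $k$. By the classical energy estimates, the solution $Z^\e$ with data $\e Z_0$ is $O(\e)$ in $C([0,T];H^k)$ as $\e\to0$. The term $F$ in \eqref{eqZ} is then $O(\e^2)$ in $C([0,T];H^{k-1})$. Thus $\e^{-1}Z^\e$ tends to $e^{-tE(D)}Z_0$ uniformly on $[0,T]\times\R^d$. The hypothesis of the theorem therefore implies
\begin{equation}\label{linest}
\|e^{-tE(D)}Z_0\|_{L^2(\R_+;L^\infty)}\lesssim\cZ_0^{s,1}.
\end{equation}
This extends to complex valued data, since $\Pi(D)$ commutes with conjugation.

Let $c\in\R^d$, let $\lambda$ be small, and take $\Omega$ as in \eqref{Omega}. Define $\wh Z_0:=(v,0)$ on $\{\lambda\leq|\xi|\leq2\lambda,\ \xi/|\xi|\in\Omega\}$ and $\wh Z_0:=0$ elsewhere. Then $\cZ_0^{s,1}\lesssim\lambda^{s+d/2}|\Omega|^{1/2}$. By Lemma \ref{l:quasi}, there is $t_0>0$, independent of $c$ and $\lambda$, such that $z:=e^{-tE(D)}Z_0$ satisfies
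$${\rm Re}\,\bigl(\mathbf e\cdot z_1(t,ct)\bigr)\gtrsim\lambda^d|\Omega|\quad\text{for }\ 0\leq t\leq t_0\lambda^{-2}.$$
Now \eqref{linest} gives $\lambda^{d-1}|\Omega|\lesssim\lambda^{s+d/2}|\Omega|^{1/2}$, that is, $|\Sigma(c,\lambda)|\lesssim\lambda^\sigma$. This is $(D_\sigma)$, and $s\leq s_*$ follows from Proposition \ref{p:sigma}. \qed

\subsection{Proof of Theorem \ref{t:blow}}

\subsubsection*{First step. The system}
Let $E$ be the linear part of the given system, and let $E'$ be that of a second system satisfying our hypotheses, with equilibrium symbol $A'$. For complex vector valued unknowns $U$, $V$ and a real unknown $y$, consider
\begin{equation}\label{blowsys}
\left\{\begin{aligned}
&\p_tU+E(D)U=0,\\
&\p_tV+E'(D)V+u\,e\cdot\nabla\overline V=0,\qquad u:=\mathbf e\cdot U_1,\\
&\p_ty+y=y\,(y+|V|^2),
\end{aligned}\right.
\end{equation}
where $e$ and $\mathbf e$ are fixed real unit vectors. The map $V\mapsto u\overline V$ is symmetric for the real scalar product. Hence \eqref{blowsys} is a real symmetric hyperbolic system with $A^0=I$. Counting $y$ among the damped components, we see that (H1), (H2) and (SK) hold. The equilibrium symbol is the direct sum of two copies of $A$ and two copies of $A'$.

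\subsubsection*{Second step. Choice of the frequencies}
Fix $s>d/2-1+\sigma/2$, and then $\beta\in\,]0,1/2[$ so small that
\begin{equation}\label{beta}
s+1-\frac d2-\frac\sigma2>\Bigl(d+\frac32\Bigr)\beta.
\end{equation}
Let $\mathbb D$ be the closed unit ball. For a sequence $\lambda\to0$, we need a point $\xi_0$ with $1\leq|\xi_0|\leq2$ and $e\cdot\xi_0\gtrsim1$, a symmetric matrix $M$ with $\lambda^{1/2}I\leq M\leq I$, sets
$$S\subset\xi_0+\lambda^{2\beta}M\mathbb D\with|S|\gtrsim\lambda^{\sigma+2d\beta},\qquad S':=\xi_0+\lambda^\beta M\mathbb D,$$
and real unit vector fields $v$, $v'$, homogeneous of degree $0$, such that
\begin{align*}
&\Pi v=0,\qquad|(A(\xi)-c\cdot\xi)v|\lesssim\lambda,\qquad\mathbf e\cdot v\gtrsim1&&\text{a.e. on }S,\\
&|(A'(\xi)-c\cdot\xi)v'|\lesssim\lambda,\qquad|v'(\xi)-v'(\xi_0)|\lesssim\lambda^\beta&&\text{on }S'.
\end{align*}

In the general case, we take for $E'$ the operator
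$$(V_1,V_2)\mapsto(c\cdot\nabla V_1+{\rm div}\,V_2,\ c\cdot\nabla V_2+\nabla V_1+V_2),\qquad V_1\in\C,\ V_2\in\C^d.$$
It satisfies (SK), and $A'(\xi)=c\cdot\xi$, so no dispersive root is added. We take $v'=1$ and $M=I$. By \eqref{attained}, there is a sequence $\lambda\to0$ along which \eqref{eig} and \eqref{Omega} hold with $|\Omega|\gtrsim\lambda^\sigma$, and with $e$, $\mathbf e$ independent of $\lambda$ and of $s$. The set $\{1\leq|\xi|\leq2,\ \xi/|\xi|\in\Omega\}$ is covered by $O(\lambda^{-2d\beta})$ balls of radius $\lambda^{2\beta}$ centered on it. Its intersection with one of them provides $S$ and $\xi_0$.

For the last assertion of the theorem, we take $E'=E$ and redefine $c$. There are a unit vector $\xi_0$, a velocity $c$, and a dispersive root $\mu$ with a smooth real unit eigenvector $v$ near $\xi_0$, such that
$$|\mu(\xi)-c\cdot\xi|\lesssim{\rm dist}(\xi,\R\xi_0)^m\ \text{ near }\xi_0,\with\sigma=\frac{d-1}m.$$
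For $d=2$, see the proof of Proposition \ref{p:sigma}. For $d=3$, take a point $\xi_0$ near which the eigenvalues of $A$ have constant multiplicities, $c=\nabla\mu(\xi_0)$ and $m=2$. Let $M$ be the identity on $\R\xi_0$ and $\lambda^{1/m}$ times the identity on $\xi_0^\perp$. All the requirements are met with $S=\xi_0+\lambda^{2\beta}M\mathbb D$, $v'=v$, $e=\xi_0$ and $\mathbf e=v(\xi_0)$.

\subsubsection*{Third step. The wave $U$}
Set
$$\mathsf a:=\lambda^{1-3\beta/2},\qquad T:=\lambda^{\beta-2},\qquad\gamma:=\mathsf a\lambda\,e\cdot\xi_0,\qquad x':=x-ct.$$
Then $\gamma T\simeq\lambda^{-\beta/2}$. Let $\wh U_0$ be the positive multiple of $\one_{2\lambda S}(v,0)$ for which $u(0,0)=\mathsf a$. We have $\wh u(0,\cdot)\geq0$ and $\|\wh U_0\|_{L^1}\simeq\mathsf a$. Also $\Pi(D)U_{1,0}=0$ and, by \eqref{beta},
$$\|U_0\|_{\dB^s}\lesssim\lambda^s\,\mathsf a\,(\lambda^d|S|)^{-1/2}\longrightarrow0.$$
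For $t\leq T$, Lemma \ref{l:quasi} gives $\|\wh u(t)-e^{-itc\cdot\xi}\wh u(0)\|_{L^1}\lesssim\mathsf a\lambda^\beta$. The spectrum of $u$ lies in $2\lambda\xi_0+2\lambda^{1+2\beta}M\mathbb D$. Consequently, on $[0,T]$,
\begin{gather}
\|u(t)\|_{L^\infty}\lesssim\mathsf a,\qquad\|e\cdot\nabla u(t)\|_{L^\infty}\leq2\gamma(1+C\lambda^\beta),\label{u1}\\
\bigl|u(t,x)-\mathsf a\,e^{2i\lambda\xi_0\cdot x'}\bigr|\lesssim\mathsf a\lambda^\beta\bigl(1+\lambda^{1+\beta}|Mx'|\bigr).\label{u2}
\end{gather}

\subsubsection*{Fourth step. Amplification of $V$}
Let $\chi\neq0$ be a real Schwartz function with spectrum in $\mathbb D$. Let $\Phi$ be the positive multiple of $e^{i\lambda\xi_0\cdot x}\chi(\lambda^{1+\beta}Mx)$ such that $\|\Phi\|_{L^2}=\lambda$. Its spectrum lies in $\lambda S'$. With $\mathbf v'(\xi)$ given by Lemma \ref{l:quasi} for $E'$, define
$$V^{\rm app}:=e^{\frac{i\pi}4+\gamma t}\,(\mathbf v'(D)\Phi)(x')\andf V^\sharp:=e^{\frac{i\pi}4+\gamma t}\,\Phi(x')\,(v'(\xi_0),0).$$
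We write $\equiv$ for equality up to a function whose $L^2$ norm is $O(\lambda^{1+\beta}e^{\gamma t})$ on $[0,T]$. From the properties of $v'$, Lemma \ref{l:quasi} and $\lambda^2\lesssim\gamma\lambda^\beta$, we get
$$V^{\rm app}\equiv V^\sharp,\qquad\lambda^{-1}e\cdot\nabla V^{\rm app}\equiv i(e\cdot\xi_0)V^\sharp,\qquad\gamma^{-1}(\p_t+E'(D))V^{\rm app}\equiv V^\sharp.$$
Since $\chi$ and $v'(\xi_0)$ are real, \eqref{u2} gives
$$\mathsf a^{-1}u\,\overline{V^\sharp}\equiv e^{2i\lambda\xi_0\cdot x'}\,\overline{V^\sharp}=-iV^\sharp.$$
Hence $\gamma^{-1}u\,e\cdot\nabla\overline{V^{\rm app}}\equiv-V^\sharp$. Thus $V^{\rm app}$ solves the second equation of \eqref{blowsys} up to an error of size $O(\gamma\lambda^{1+\beta}e^{\gamma t})$ in $L^2$.

Let $V$ be the exact solution with data $V_0:=V^{\rm app}(0)$. It is global and smooth, because its equation is linear and symmetric, with smooth bounded coefficients. The operator $E'(D)$ is accretive, and
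$$\Bigl|{\rm Re}\int(u\,e\cdot\nabla\overline z)\cdot\overline z\,dx\Bigr|\leq\frac12\|e\cdot\nabla u\|_{L^\infty}\|z\|^2_{L^2}.$$
By \eqref{u1}, it follows that
$$\frac d{dt}\|V-V^{\rm app}\|_{L^2}\leq\gamma(1+C\lambda^\beta)\|V-V^{\rm app}\|_{L^2}+C\gamma\lambda^{1+\beta}e^{\gamma t}.$$
As $\gamma\lambda^\beta T\simeq\lambda^{\beta/2}$, we obtain $\|V-V^\sharp\|_{L^2}\lesssim\lambda^{1+\beta/2}e^{\gamma t}$ on $[0,T]$. All but a fraction $o(1)$ of the $L^2$ norm of $V^\sharp(t)$ lies in the ball $\lambda^{-3}\mathbb D$. Hence, for small $\lambda$,
\begin{equation}\label{growth}
\|V(t)\|_{L^2(\lambda^{-3}\mathbb D)}\geq\frac\lambda2\,e^{\gamma t}\quad\text{for all }t\in[0,T].
\end{equation}

\subsubsection*{Last step. Blow-up of $y$}
Take $y_0(x):=\lambda e^{-|x|^2}$. The functions $V_0$ and $y_0$ are $O(\lambda)$ in every $\dB^\tau$ with $\tau\geq0$. So the data $(U_0,V_0,y_0)$ belong to $H^\infty$ and satisfy $\cZ_0^{s,1}\to0$.

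By \eqref{growth}, there is a point $x_*\in\lambda^{-3}\mathbb D$ such that
$$I_*:=\int_0^T|V(t,x_*)|^2dt\gtrsim\lambda^{3d+2}e^{2\gamma T}.$$
Since $\gamma T\simeq\lambda^{-\beta/2}$, this exceeds every power of $1/\lambda$. Suppose that $y(\cdot,x_*)$ exists on $[0,T+1]$. It is positive, and $\varphi(t):=\int_0^t(|V(t',x_*)|^2-1)\,dt'$ satisfies $(e^\varphi/y)'=-e^\varphi$. Therefore
$$e^{I_*-T-1}\leq\int_0^{T+1}e^\varphi\,dt\leq\frac1{y_0(x_*)}\leq\lambda^{-1}e^{\lambda^{-6}},$$
which is impossible for small $\lambda$. Hence $y$ becomes unbounded before time $T+1$. \qed

\subsection{A compressible fluid with stress relaxation}

Consider the following Maxwell-type model for the density $\varrho$, the velocity $u$ and a symmetric stress tensor $\mathsf T$:
\begin{equation}\label{maxwell}
\left\{\begin{aligned}
&\p_t\varrho+{\rm div}(\varrho u)=0,\\
&\varrho(\p_tu+u\cdot\nabla u)+\nabla\mathsf p(\varrho)={\rm div}\,\mathsf T,\\
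&\varrho(\p_t\mathsf T+u\cdot\nabla\mathsf T)+\e^{-1}\mathsf T=\tfrac12(\nabla u+{}^t\nabla u).
\end{aligned}\right.
\end{equation}
The pressure $\mathsf p$ is smooth with $\mathsf p'(1)=1$, and $\e>0$. Set $Z_1=(\varrho-1,u)$ and $Z_2=\mathsf T$, and let $\mathcal P$ be the Leray projector.

\begin{Thm}
Let $0<s<1/4$ if $d=2$, and $d/2-1<s<(d-1)/2$ if $d\geq3$. There exists $\alpha>0$, independent of $\e$, such that \eqref{maxwell} has a unique global classical solution whenever
$$\e^{-1}\|\mathcal Pu_0\|_{\dB^{d/2-1}}+\e^{s-\frac d2}\|(\varrho_0-1,u_0)\|_{\dB^s}+\|\mathsf T_0\|_{\dB^{d/2}}+\e\|Z_0\|_{\dB^{d/2+1}}\leq\alpha.$$
\end{Thm}

\begin{proof}
The rescaling $Z(t,x)=\check Z(t/\e,x/\e)$ reduces the problem to $\e=1$. Multiplying the first equation by $\mathsf p'(\varrho)/\varrho$ gives (H1) and (H2). We have $A(\xi)(a,u)=(\xi\cdot u,a\xi)$, and $A_{21}(\xi)(a,u)$ vanishes only if $u=0$. No vector $(a,0)$ is an eigenvector of $A(\xi)$ for $\xi\neq0$, so (SK) holds. Finally, $\det(\tau I-A(\xi))=\tau^{d-1}(\tau^2-|\xi|^2)$, whence $\cC=\{0\}$ and $\Pi(D)(a,u)=(0,\mathcal Pu)$. We conclude by Proposition \ref{p:sigma} and Theorem \ref{t:main}.
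\end{proof}

For a fixed smooth acoustic profile, \eqref{old} allows an amplitude of order $\e$. The above theorem allows $\e^\kappa$ for any $\kappa>3/4$ if $d=2$, and for any $\kappa>1/2$ if $d\geq3$.

\section{Appendix}

We first prove the two statements that were postponed.

\begin{proof}[Proof of Proposition \ref{p:sigma}]
(1) Put $\langle c\rangle:=\sqrt{1+|c|^2}$ and $P_c(\xi):=\langle c\rangle^{-n'}P(c\cdot\xi,\xi)$. No $P_c$ is the zero polynomial, because $P$ has no linear factor. The limits of $P_c$ as $|c|\to\infty$ are the polynomials $(e\cdot\xi)^{n'}$ with $|e|=1$. By compactness, $\sup_{\mathbb D}|P_c|\gtrsim1$ on the unit ball $\mathbb D$.

On $\Sigma(c,\e)$ we have $|P_c(\omega)|=\langle c\rangle^{-n'}\prod_i|c\cdot\omega-\mu_i(\omega)|\lesssim\e$. By homogeneity, this bound holds on the part of $\mathbb D$ that lies in the cone over $\Sigma(c,\e)$. The inequality of Brudnyi and Ganzburg \cite{BG} states that every nonzero polynomial $f$ of degree at most $n'$ satisfies
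$$\bigl|\{\xi\in\mathbb D:\ |f(\xi)|\leq\e\sup\nolimits_{\mathbb D}|f|\}\bigr|\leq C_{d,n'}\,\e^{1/n'}.$$
This gives $(D_{1/n'})$.

For the lower bound, pick $\omega_0\in\Sph$ near which $\mu_1$ is smooth; such points form a dense open set. Choose $c$ so that $\mu_1(\omega)-c\cdot\omega$ vanishes at $\omega_0$ with nonzero tangential gradient. Then $|\Sigma(c,\e)|\gtrsim\e$.

\smallbreak
(2) By Rellich's theorem \cite[Chap.~II, \S6]{Kato}, the eigenvalues of $A(\cos\theta,\sin\theta)$ and an orthonormal basis of real eigenvectors can be chosen analytic in $\theta$. A branch $\mu$ has the form $c\cdot\omega$ if and only if $\mu+\mu''\equiv0$. The other branches are the dispersive roots, so $m$ is finite.

For such a branch, let $f_c:=\langle c\rangle^{-1}(\mu-c\cdot\omega)$. Since $f_c+f_c''=\langle c\rangle^{-1}(\mu+\mu'')$, the zeros of $f_c$ have order at most $m$. The limits of $f_c$ as $|c|\to\infty$ have simple zeros. By compactness, the functions $f_c$ are bounded in $C^{m+1}([0,2\pi])$ and satisfy $\sum_{j=0}^m|f_c^{(j)}|\gtrsim1$. Thus $[0,2\pi]$ splits into $O(1)$ intervals, on each of which $|f_c^{(j)}|\gtrsim1$ for some $j\leq m$. Van der Corput's sublevel set estimate gives $|\{|f_c|\leq\e\}|\lesssim\e^{1/m}$, whence $(D_{1/m})$.

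Conversely, let $\mu+\mu''$ vanish at order $m-2$ at $\theta_0$, and choose $c$ with $f_c(\theta_0)=f_c'(\theta_0)=0$. Then $f_c=O(|\theta-\theta_0|^m)$, and $|\Sigma(c,\e)|\gtrsim\e^{1/m}$.

\smallbreak
(3) The constants $\gamma_i$ are nonzero. For $d=2$, we thus have $m=2$. For $d\geq3$ and small $\e$, the set $\{\omega:|\gamma_i-c\cdot\omega|\leq\e\}$ is empty unless $|c|\geq|\gamma_i|/2$. It is contained in a slab of width $2\e/|c|$, so its measure on $\Sph$ is $O(\e)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:N}]
(a) The annulus $\cA_k$ meets $O(1)$ cubes of $\mathcal D_k$, so $\|b\|_{L^1}\lesssim[b]_k\leq N_k(b)$. The second bound follows from $[b]_j\leq2^{jd/2}\|b\|_{L^2}$ and $\nu<d$.

\smallbreak
(b) Translations change $[\cdot]_j$ by a bounded factor. Hence $[f*f']_j\lesssim[f]_j\|f'\|_{L^1}$ for nonnegative $f$ and $f'$. For $Q\in\mathcal D_q$, put $Q^*:=\cA_q-Q$. Then
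$$\one_{\cA_q}\,b*b'\leq\sum_{Q\in\mathcal D_q}(\one_{Q^*}b)*(\one_Qb').$$
If $j\leq q$, each cube of $\mathcal D_j$ meets $O(1)$ of the sets $Q^*$. By the Cauchy--Schwarz inequality,
$$[\one_{\cA_q}\,b*b']_j\lesssim\sum_Q[\one_{Q^*}b]_j\|b'\|_{L^1(Q)}\lesssim[b]_j[b']_q,$$
and therefore $N_q(\one_{\cA_q}\,b*b')\lesssim N_q(b)[b']_q$.

We may assume that $k=m$. In view of the supports, the left-hand side vanishes unless $q\leq m+2$ and, in addition, $q\geq m-2$ or $l\geq m-2$. The definition of $N_q$ and (a) give
$$N_q(b)\lesssim2^{\nu(q-m)/2}N_k(b)\andf[b']_q\lesssim\min\bigl(1,2^{\nu(q-l)/2}\bigr)N_l(b').$$
In both cases, the minimum is $O(2^{\nu(q-m)/2})$, which proves (b).

\smallbreak
(c) We first show that, for $j\leq k$, $Q\in\mathcal D_j$ and $\tau\in\R$,
\begin{equation}\label{level}
\bigl|\{\xi\in Q\cap\cA_k:\ |\phi(\xi)-\tau|\leq4^k\}\bigr|\lesssim2^j\,2^{k(d-1+\sigma)}.
\end{equation}
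It suffices to consider the region where a given coordinate, say $\xi_1$, satisfies $|\xi_1|\geq|\xi|/\sqrt d$. On the hyperplane $\xi_1=y$, the constant $\tau$ coincides with the linear function $(\tau/y)\xi_1$. The condition in \eqref{level} thus implies that
$$\xi/|\xi|\in\Sigma\bigl(c+(\tau/y)e_1,\ 2^{k+1}\bigr).$$
After rescaling by $2^{-k}$, the radial projection of this slice onto $\Sph$ is uniformly bi-Lipschitz. By $(D_\sigma)$, the slice has $(d-1)$-dimensional measure $O(2^{k(d-1+\sigma)})$. Integrating over $y$, in an interval of length $2^j$, gives \eqref{level}.

The measure in \eqref{level} is also at most $2^{jd}$. Taking a geometric mean, it is at most $CV_j$ with
$$V_j:=2^{k(d+\theta\sigma)}\,2^{-(k-j)(\theta+(1-\theta)d)}.$$
By the Cauchy--Schwarz inequality and Fubini's theorem,
$$\int_\R\|b^\tau\|^2_{L^1(Q)}d\tau\lesssim16^{-k}V_j\int_\R\int_Qb^2\,\one_{\{|\phi-\tau|\leq4^k\}}\,d\xi\,d\tau=2\cdot4^{-k}V_j\|b\|^2_{L^2(Q)}.$$
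We sum over $Q\in\mathcal D_j$, and then over $j\leq k$ with the weight $2^{\nu(k-j)}$. The series converges because $\nu<\theta+(1-\theta)d$. Its sum is $O(2^{k(d-2+\theta\sigma)}\|b\|_{L^2}^2)$, and $d-2+\theta\sigma=2s'$.
\end{proof}

The following classical estimates may be found in \cite[Chap.~2]{BCD}.

\begin{Prop}\label{p:besov}
If $s_1,s_2\leq d/2$ and $s_1+s_2>0$, then
$$\|uv\|_{\dB^{s_1+s_2-d/2}}\lesssim\|u\|_{\dB^{s_1}}\|v\|_{\dB^{s_2}}.$$
We also have
\begin{gather*}
\|uv\|_{\dB^{d/2+1}}\lesssim\|u\|_{\dB^{d/2}}\|v\|_{\dB^{d/2+1}}+\|u\|_{\dB^{d/2+1}}\|v\|_{\dB^{d/2}},\\
\sum_{q\in\mathbb Z}2^{q(\frac d2+1)}\|[\dot\Delta_q,u]\nabla v\|_{L^2}\lesssim\|\nabla u\|_{\dB^{d/2}}\|v\|_{\dB^{d/2+1}}.
\end{gather*}
If $f$ is smooth near $0$ with $f(0)=0$, and if $Z$ is small in $\dB^{d/2}$, then $\|f(Z)\|_{\dB^\tau}\lesssim\|Z\|_{\dB^\tau}$ for $\tau=d/2$ and $\tau=d/2+1$.
\end{Prop}

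\end{document}
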